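# Optimal generation of the complete high-dimensional Bell basis by pump modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pump modulation can generate all $d^2$ Bell states of two orbital-angular-momentum qudits, but the existing scheme also needs Procrustean filtering and an adjustable Dove prism, and its efficiency at large $d$ is unknown. We show theoretically that neither element is necessary. With one ordinary crystal and fixed Laguerre–Gauss modes, the pump alone prepares every two-qudit pure state with unit fidelity and an efficiency of order $1/d^2$. If the prism is kept, a second encoding puts up to 82% of all emitted pairs into any chosen Bell state, in every dimension. We also prove a matching limit. With $M$ uniform crystals and $K$ settings of otherwise arbitrary passive optics, the best efficiency for a complete basis at unit fidelity lies between $0.82/\lceil d/(KM)\rceil^2$ and $32(KM/d)^2$. This fixes the cost of the complete Bell basis up to a constant factor for all $KM\le d$.

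*Introduction.*— Photon pairs entangled in $d>2$ levels carry more information than qubit pairs and tolerate more noise. Teleportation and dense coding with such pairs are formulated in terms of the Bell basis, a set of $d^2$ orthogonal maximally entangled states [1]. A useful source should switch easily among all of them while discarding as few pairs as possible.

Wang *et al.* generated the complete basis for $d=4$ in orbital angular momentum (OAM) by applying shift and phase gates to one photon [2]. Chen *et al.* replaced the shift gate by modulation of the pump in spontaneous parametric down-conversion (SPDC) [3]. Their scheme still uses $d$ orientations of a Dove prism to set the phases, and lossy Procrustean filtering to equalize the amplitudes.

Structured pumps have also been developed for preparing individual entangled states [4–6], and have been combined with custom poling [7] and with several crystals [8]. Most recently, Bernecker *et al.* obtained a maximally entangled state in arbitrary dimension without amplitude filtering, by selecting nonconsecutive OAM modes [9]. Its overlap with the full emitted state is 0.62 in their $d=4$ example (slightly higher with consecutive modes) and decreases with $d$. That design addresses one target state in each subspace. Pump-controlled switching between states has been proposed for specially poled waveguide arrays [10] and demonstrated for the four frequency-bin Bell states [11]. To our knowledge, the efficiency attainable for a complete basis in dimension $d$ has not been determined.

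Here we determine it up to a constant factor, within the standard paraxial model of SPDC. We first construct a source in which only the pump is adjusted and no amplitude filter is used. We then construct a family of sources that trades prism settings or crystals for efficiency. Finally, we prove that no choice of pump, collection modes or passive optics improves the scaling of this trade-off. All results are analytical, and no experiment or simulation is reported.

*Theoretical scheme.*— With $\omega=e^{2\pi i/d}$ and labels taken modulo $d$, the target states are those of Ref. [3],

$$|\psi_{m,n}\rangle=\frac1{\sqrt d}\sum_{k=0}^{d-1}\omega^{nk}|k\rangle_A|m-k\rangle_B .\tag{1}$$

We consider low-gain, narrowband, collinear type-II SPDC in a transversely uniform crystal, with $k_s=k_i=k_p/2$ and no walk-off [7,12]. Let $\mathbf q_{s,i}$ be the transverse wave vectors and $\mathbf q_\pm=(\mathbf q_s\pm\mathbf q_i)/\sqrt2$. A normalized pump profile $e$ produces the state

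$$(Te)(\mathbf q_s,\mathbf q_i)=e(\mathbf q_+)\,\varphi(\mathbf q_-).\tag{2}$$

The normalized phase-matching function $\varphi$ depends only on $|\mathbf q_-|$. Since $T$ is an isometry, the total pair rate per unit pump power is independent of $e$. By a *uniform crystal* we mean one of length $L_c$ with constant effective nonlinearity, phase matched on axis. In units where $L_c/2k_p=1$, it has $\varphi(\mathbf q)=(\sqrt2/\pi)\,\mathrm{sinc}|\mathbf q|^2$.

A general source consists of a freely programmable input pump, $M$ crystals, and passive optics with $K$ configurations. Each output qudit consists of $d$ fixed optical modes. In one configuration, the map from the pump to the two-qudit amplitude is

$$W=\sum_{v=0}^{M-1}(A_v\otimes B_v)\,T\,D_v .\tag{3}$$

Here $D_v$ carries the pump to crystal $v$, and $A_v,B_v$ carry the two photons from that crystal into $\mathbb C^d$. Passivity means that all these maps have operator norm at most one. This includes gates, filters, pump recycling and path identity [13]. The efficiency, and the fidelity to a target $\psi$, are

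$$\eta=\|We\|^2,\qquad F=|\langle\psi|We\rangle|^2/\eta .\tag{4}$$

Thus $\eta$ is the useful pair rate divided by the total pair rate of one crystal at the same input power. For one crystal without filters, $F\eta$ plays the role of the global fidelity of Ref. [9].

Let $|\ell\rangle$, $\ell\ge0$, be the Laguerre–Gauss modes of radial index zero and a common waist, and let $\Pi$ project onto their span. Pump modes are the same functions of $\mathbf q_+$, so their waist is smaller by $\sqrt2$. For any crystal length and longitudinal poling (Appendix A),

$$\langle a,b|Te\rangle=\kappa\sqrt{P(a,b)}\;\langle a+b|e\rangle,\qquad P(a,b)=2^{-(a+b)}\binom{a+b}{a},\tag{5}$$

where $\kappa=\langle0|\varphi\rangle$. This is a special case of the known Laguerre–Gauss amplitudes [7,14]. The crystal enters only through the Gaussian coupling efficiency $\eta_0=|\kappa|^2$, whose optimization is well studied [15]. A uniform crystal reaches $\eta_0>0.82$, and a Gaussian $\varphi$ gives $\eta_0=1$.

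If both photons use $d$ consecutive modes of this family, only $2d-1$ pump modes contribute, which is too few for a complete basis. As in Ref. [9], we therefore use nonconsecutive modes. We choose them so that all $d^2$ sums are different:

$$a_j=\ell_0+\Big\lfloor\tfrac{(d-1)^2}{2}\Big\rfloor+j,\qquad b_k=\ell_0+dk,\qquad 0\le j,k<d .\tag{6}$$

The logical levels are $|j\rangle_A=|a_j\rangle$ and $|k\rangle_B=|b_k\rangle$.

**Result 1 (pump alone).** For every $d\ge2$ and every normalized state $\sum c_{jk}|j\rangle_A|k\rangle_B$, the pump

$$e\propto\sum_{j,k}\frac{c_{jk}}{\sqrt{P(a_j,b_k)}}\,|a_j+b_k\rangle\tag{7}$$

prepares that state with $F=1$ and

$$\eta=\eta_0\Big[\sum_{j,k}\frac{|c_{jk}|^2}{P(a_j,b_k)}\Big]^{-1}.\tag{8}$$

For $\ell_0=\lceil d^4/16\rceil$, every state has $\eta\ge\eta_0/(4d^2)$. For the Bell states, uniformly in $m$ and $n$,

$$\lim_{d\to\infty}d^2\eta=\frac{4\eta_0}{\sqrt\pi\int_0^1e^{t^2}dt}\approx1.54\,\eta_0 .\tag{9}$$

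The proof is in Appendix B. Distinct sums give the unit fidelity, but the offset is what makes the source efficient. The unshifted choice $a_j=j$, $b_k=dk$ contains a term with $P=2^{-d(d-1)}$. The offset widens the binomial distribution until it covers all $d^2$ mode pairs.

To make use of a prism or of further crystals, we change the encoding. The superposition

$$|\alpha\rangle=e^{-|\alpha|^2/2}\sum_{\ell\ge0}\frac{\alpha^\ell}{\sqrt{\ell!}}\,|\ell\rangle$$

is a displaced and tilted Gaussian beam, which we call a petal. Equation (5) implies

$$(\Pi\otimes\Pi)\,T\,|\sqrt2\alpha\rangle=\kappa\,|\alpha\rangle|\alpha\rangle .\tag{10}$$

Pumping with several Gaussian beams is an established route to path entanglement [16]. Equation (10) is also formally the beam-splitter relation that turns cat states into entangled coherent states [17]. We use it with $N=dr$ petals on a ring,

$$\alpha_{j,s}=\sqrt\mu\,e^{2\pi i(rj+s)/N},\qquad r=\Big\lceil\frac d{KM}\Big\rceil,\tag{11}$$

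where $0\le j<d$ and $0\le s<r$. Fixed optics send petal $(j,s)$ to angular level $j+s$ of the signal and angular level $j$ of the idler. The pump then selects all $d$ values of $m$ and $r$ values of $n$. Rotations of the signal beam supply the remaining values of $n$.

**Result 2 (trade-off).** Fix $d$, $K$ and $M$, and choose $\mu$ so that

$$\epsilon:=\sum_{t=1}^{N-1}e^{-2\mu\sin^2(\pi t/N)}\le\frac{2}{e^{8\mu/N^2}-1}\tag{12}$$

is less than one. Then $M$ crystals, one Dove prism with $K$ orientations, and fixed optics generate all $d^2$ Bell states with $F=1$ and

$$\eta\ge\frac{(1-\epsilon)^2}{1+\epsilon}\,\frac{\eta_0}{\lceil d/(KM)\rceil^{2}} .\tag{13}$$

The construction is given in Appendix C. With the resources of Ref. [3], namely $K=d$ and $M=1$, the efficiency approaches $\eta_0$ in every dimension. The required pump is then

$$e_m\propto\sum_{L\equiv m\ (\mathrm{mod}\ d)}\frac{(2\mu)^{L/2}}{\sqrt{L!}}\,|L\rangle .\tag{14}$$

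Level $k$ of each qudit is a comb of OAM values congruent to $k$ modulo $d$, so OAM conservation performs the cyclic addition in Eq. (1). The same efficiency is reached with no adjustable prism when $K=1$ and $M=d$.

We next show that this dependence on $d$, $K$ and $M$ cannot be improved. Write $\varphi=\int g_\nu\,dw(\nu)$, where each $g_\nu$ is a normalized Gaussian proportional to $e^{-\nu|\mathbf q|^2}$ with $\mathrm{Re}\,\nu>0$, and $w$ is a complex measure. Let $\sqrt\xi$ be the infimum of $\int|dw|$ over these decompositions. The number $\xi$ depends only on the crystal. It is a version of the Gaussian extent used in the classical simulation of bosonic circuits [18].

**Result 3 (limit).** Suppose that a source of the form (3) prepares the members of an orthonormal basis of $\mathbb C^d\otimes\mathbb C^d$ with fidelities $F_x$ and efficiencies $\eta_x$. Then

$$\frac1{d^2}\sum_{x=1}^{d^2}F_x\sqrt{\eta_x}\le C\,\frac{KM}{d},\qquad C=4\sqrt\xi .\tag{15}$$

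A uniform crystal of any length has $\xi\le2$, and every crystal with finitely many longitudinal domains has finite $\xi$. If only modes in the range of $\Pi$ are collected, one may take $C=2\sqrt{\eta_0}$.

The proof is in Appendix D. Its main step shows that the singular values of $W$ sum to at most $CMd$, whereas the $K$ configurations together must serve $d^2$ orthogonal targets.

Let $\eta_*$ be the supremum, over all sources built from uniform crystals, of the smallest efficiency among the $d^2$ Bell states prepared at $F=1$. Results 2 and 3 give

$$\boxed{\ \frac{0.82}{\lceil d/(KM)\rceil^{2}}\le\eta_*\le32\Big(\frac{KM}{d}\Big)^2\ }\tag{16}$$

Hence $\eta_*=\Theta\big((KM/d)^2\big)$ throughout the range $KM\le d$. An efficiency independent of dimension is possible exactly when $KM$ is at least of order $d$. Accepting a fidelity $F<1$ raises the upper bound only by the factor $1/F^2$.

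The constants are closer for sources that collect only the modes $|\ell\rangle$, $\ell\ge0$, and their superpositions. In this class, Result 2 with $\epsilon\to0$ is within a factor 4 of optimal whenever $KM$ divides $d$. Result 1 is asymptotically within a factor 2.6.

*Proposed experimental implementation.*— The single-crystal schemes can be tested in the layout of Ref. [3], with a spatial light modulator on the pump and holographic projections on the two photons. For a 5-mm ppKTP crystal pumped at 405 nm, taking the pump index as 1.84, Appendix A gives collection waists of about 16 μm and a pump waist of about 11 μm.

For pump-only operation at $d=4$, the smaller offset $\ell_0=4$ is already useful. The signal modes are $\{8,9,10,11\}$, the idler modes are $\{4,8,12,16\}$, and the pump OAM lies between 12 and 27. Each Bell state needs four pump components. Equation (8) gives

$$\eta/\eta_0\approx0.105,\ 0.113,\ 0.099,\ 0.067\qquad\text{for } m=0,1,2,3,$$

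independently of $n$. Nothing after the pump modulator changes when the state is switched.

With the prism retained, $d=4$ and $\mu=6$ give $\epsilon=2e^{-6}+e^{-12}<0.005$. All 16 Bell states then have $F=1$ and $\eta>0.80$. For $d=12$ and $\mu=48$, one has $\epsilon<0.004$, and all 144 states have $\eta>0.81$. These values compare with 0.62, decreasing with $d$, for the single target states of Ref. [9]. The price is that each level is a fixed superposition of OAM modes, which changes the detection holograms.

These figures are evaluations of the formulas above. They exclude hologram, fiber and detector losses, and the ideal value $F=1$ is not directly comparable with a measured fidelity. Real crystals also satisfy $k_s=k_i=k_p/2$ only approximately. The unit fidelity in Result 1 does not depend on that equality. It needs only OAM conservation and nonzero mode amplitudes, whose calibrated values can replace $\sqrt P$ in Eq. (7).

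*Discussion.*— Equation (16) quantifies what the phase gate in Ref. [3] contributes. The gate is not needed to reach the complete basis, but its $d$ settings are worth a factor of order $d^2$ in pair rate. Each setting can be exchanged for a crystal, since only the product $KM$ enters.

One might try to evade the limit by designing a new poling pattern for each dimension, so that $\xi$ grows with $d$. Appendix E shows that a single crystal with any $\varphi$ still obeys

$$\frac1{d^2}\sum_xF_x\eta_x\le\frac{4K}{d}.\tag{17}$$

No longitudinal poling therefore gives a pump-only source of the complete basis an efficiency independent of $d$. We have not determined whether such poling can improve the scaling from $1/d^2$ towards $1/d$, and the sharp constant in Eq. (16) is also open. Transversely structured media, such as those of Ref. [10], lie outside Eq. (2). In practice, the mode orders in both constructions grow polynomially with $d$, so apertures and the paraxial approximation limit the dimension reachable with a given crystal.

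In conclusion, pump modulation alone generates the complete Bell basis exactly in every dimension, and one added Dove prism makes the efficiency independent of dimension. For a given crystal, both sources and all the intermediate ones have the best scaling that passive optics allows.

## Appendix

### A. Down-conversion amplitudes

For a width parameter $\beta>0$, put $z=\sqrt{2\beta}\,(q_x+iq_y)$. The mode $|\ell\rangle$ has wave function

$$u_\ell(\mathbf q)=\sqrt{\frac{2\beta}{\pi}}\,\frac{z^\ell}{\sqrt{\ell!}}\,e^{-\beta|\mathbf q|^2}.$$

Let $z_\pm$ correspond to $\mathbf q_\pm$, and let $L=a+b$. Since $|\mathbf q_s|^2+|\mathbf q_i|^2=|\mathbf q_+|^2+|\mathbf q_-|^2$,

$$u_a(\mathbf q_s)u_b(\mathbf q_i)=\frac{(z_++z_-)^a(z_+-z_-)^b}{\sqrt{2^L\,a!\,b!}}\,u_0(\mathbf q_+)u_0(\mathbf q_-).$$

In the overlap with Eq. (2), every positive power of $z_-$ vanishes under the angular integration because $\varphi$ is radial. The remaining term is $\sqrt{P(a,b)}\,u_L(\mathbf q_+)u_0(\mathbf q_-)$, which proves Eq. (5). In particular, $(\Pi\otimes\Pi)T=(\Pi\otimes\Pi)T\Pi$.

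For $e=|\sqrt2\alpha\rangle$, the amplitude in Eq. (5) equals $\kappa e^{-|\alpha|^2}\alpha^{a+b}/\sqrt{a!\,b!}$. This proves Eq. (10).

For the uniform crystal, the integral $\int_0^\infty e^{-\beta t}\,\mathrm{sinc}\,t\,dt=\arctan(1/\beta)$ gives

$$\eta_0=\frac{4\beta}{\pi}\arctan^2(1/\beta).$$

At $\beta=0.72$ this is $0.8217$ to four decimals. The physical collection waist is $\sqrt{2\beta L_c/k_p}$.

### B. Efficiency of the pump-only source

The sums $a_j+b_k$ equal a constant plus $j+dk$, so they are distinct. By Eq. (5), each pump component in Eq. (7) feeds exactly one logical pair, with amplitude $\kappa c_{jk}$ before normalization. The squared norm of the unnormalized pump is $\sum|c_{jk}|^2/P(a_j,b_k)$. This proves $F=1$ and Eq. (8).

Now take $\ell_0=\lceil d^4/16\rceil$, and write $L=a_j+b_k$ and $\Delta=a_j-b_k$. Equation (6) gives, for $d\ge2$,

$$|\Delta|\le\frac{d^2}2,\qquad \frac{d^4}{4}\le2L\le\frac{d^4}4+3d^2-2d+3\le d^4 .$$

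For $0<\lambda=a/L<1$, we use the bound [19]

$$\binom La\ge\frac{2^{LH(\lambda)}}{\sqrt{8L\lambda(1-\lambda)}}\ge\frac{2^{LH(\lambda)}}{\sqrt{2L}},$$

where $H$ is the binary entropy. With $y=\Delta/L=2\lambda-1$,

$$1-H(\lambda)=\sum_{t\ge1}\frac{y^{2t}}{2t(2t-1)\ln2}\le y^2,$$

because the coefficients are positive and sum to one. Therefore

$$P(a_j,b_k)\ge\frac{2^{-\Delta^2/L}}{\sqrt{2L}}\ge\frac1{4d^2},$$

and Eq. (8) yields $\eta\ge\eta_0/(4d^2)$.

As $d\to\infty$, we have $L=d^4/8+O(d^2)$ and $\Delta=d^2(1/2-k/d)+O(d)$, uniformly in $j$ and $k$. Since $\Delta=O(\sqrt L)$, the de Moivre–Laplace theorem gives, uniformly,

$$P(a_j,b_k)=[1+o(1)]\sqrt{\frac{2}{\pi L}}\,e^{-\Delta^2/2L}=[1+o(1)]\,\frac{4\,e^{-(1-2k/d)^2}}{\sqrt\pi\,d^2}.$$

A Bell state has exactly one term of weight $1/d$ for each $k$. The sum in Eq. (8) is therefore $\sqrt\pi d^2/4$ times a quantity converging to $\int_0^1e^{(1-2t)^2}dt=\int_0^1e^{t^2}dt$. This proves Eq. (9).

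### C. Bell states in the petal encoding

Define the angular levels $|\theta_j\rangle=d^{-1/2}\sum_k\omega^{jk}|k\rangle$ and the phase gate $Z|k\rangle=\omega^k|k\rangle$. Then $Z|\theta_j\rangle=|\theta_{j+1}\rangle$, and summing over $j$ verifies that

$$|\psi_{m,n}\rangle=\frac1{\sqrt d}\sum_j\omega^{-mj}|\theta_{j+n}\rangle|\theta_j\rangle .\tag{C1}$$

**Collection optics.** Let $S$ map the standard basis vector $|j,s\rangle$ of $\mathbb C^N$ to the petal $|\alpha_{j,s}\rangle$. Since $|\langle\alpha|\alpha'\rangle|=e^{-|\alpha-\alpha'|^2/2}$, the moduli of the off-diagonal entries in each row of $S^\dagger S$ sum to $\epsilon$. By Gershgorin's theorem, its eigenvalues lie in $[1-\epsilon,1+\epsilon]$. The same holds for the Gram matrix of the pump petals $|\sqrt2\alpha_{j,s}\rangle$, whose overlaps are smaller. The inequality in Eq. (12) follows from $\sin(\pi t/N)\ge2t/N$ for $t\le N/2$.

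Put $S^+=(S^\dagger S)^{-1}S^\dagger$, so that $S^+S=I$ and $\|S^+\|\le(1-\epsilon)^{-1/2}$. Define

$$J_A|j,s\rangle=\frac{|\theta_{j+s}\rangle}{\sqrt r},\qquad J_B|j,s\rangle=\frac{|\theta_j\rangle}{\sqrt r},$$

$$A=\sqrt{1-\epsilon}\,J_AS^+,\qquad B=\sqrt{1-\epsilon}\,J_BS^+ .$$

Each angular level has exactly $r$ preimages, so $J_AJ_A^\dagger=J_BJ_B^\dagger=I$. The $d$ singular values of $A$ and of $B$ thus lie between $\sqrt{(1-\epsilon)/(1+\epsilon)}$ and 1. Both maps are passive and independent of the target, and they become lossless selections of $d$ modes as $\epsilon\to0$. They satisfy $A=A\Pi$, $B=B\Pi$, and

$$A|\alpha_{j,s}\rangle=\sqrt{\frac{1-\epsilon}r}\,|\theta_{j+s}\rangle,\qquad B|\alpha_{j,s}\rangle=\sqrt{\frac{1-\epsilon}r}\,|\theta_j\rangle .\tag{C2}$$

**Pump.** Take $\tilde e_{m,s}=\sum_j\omega^{-mj}|\sqrt2\alpha_{j,s}\rangle$, whose squared norm is at most $d(1+\epsilon)$. Equations (10), (C1) and (C2) give exactly

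$$(A\otimes B)T\tilde e_{m,s}=\kappa\,\frac{1-\epsilon}{r}\,\sqrt d\;|\psi_{m,s}\rangle .$$

Normalizing the pump proves $F=1$ and Eq. (13) for $n=s<r$. For $r=1$, expanding the petals in OAM modes gives Eq. (14).

**Rotations.** Let $R$ be the beam rotation with $R|\ell\rangle=\omega^\ell|\ell\rangle$. It maps $|\alpha_{j,s}\rangle$ to $|\alpha_{j+1,s}\rangle$. It also preserves the orthogonal complement of the petals, on which $A$ and $B$ vanish. Hence $AR=ZA$ and $BR=ZB$. In particular, the modes $A^\dagger|k\rangle$ and $B^\dagger|k\rangle$ contain only OAM values congruent to $k$ modulo $d$.

Because $rKM\ge d$, every $0\le n<d$ can be written as $n=s+ru+rKv$ with $0\le s<r$, $0\le u<K$ and $0\le v<M$. Number the crystals backwards from the output, starting at zero. Image each crystal onto the next one downstream with a fixed relay that also applies $R^{rK}$ to the signal. At the output, a Dove prism at angle $\pi ru/d$, with its inversion undone by a fixed reflection, applies $R^{ru}$ to the signal.

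Assign orthogonal sets of input pump modes to the different crystals, and send $\tilde e_{m,s}$ to crystal $v$ only. The signal then undergoes $R^{n-s}$, and the output is proportional to $(Z^{n-s}\otimes I)|\psi_{m,s}\rangle=|\psi_{m,n}\rangle$ with unchanged norm. This proves Result 2.

### D. Efficiency limit for arbitrary passive optics

We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. A passive map $A$ into $\mathbb C^d$ obeys $\|A\|_2^2\le d$.

**Step 1: reduction to the trace norm.** Fix one configuration, with singular value decomposition $W=\sum_t\sigma_t|f_t\rangle\langle h_t|$. For a normalized pump $e$ and a target $\psi$, two applications of the Cauchy–Schwarz inequality give

$$F\eta\le\Big(\sum_t\sigma_t|\langle\psi|f_t\rangle|^2\Big)\Big(\sum_t\sigma_t|\langle h_t|e\rangle|^2\Big)\le\Big(\sum_t\sigma_t|\langle\psi|f_t\rangle|^2\Big)\sqrt\eta .$$

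The first of these is the mixed Schwarz inequality [20]. Divide by $\sqrt\eta$ and sum over the orthonormal targets assigned to this configuration, omitting any with $\eta=0$. The result is

$$\sum_xF_x\sqrt{\eta_x}\le\sum_t\sigma_t=\|W\|_1 .$$

It now suffices to prove

$$\|(A\otimes B)T\|_1\le C\,\|A\|_2\|B\|_2 .\tag{D1}$$

Indeed, Eq. (3) then gives $\|W\|_1\le CMd$, and summing over the $K$ configurations gives Eq. (15).

**Step 2: Gaussian phase matching.** Let $\varphi=g$ be a normalized Gaussian of possibly complex width, and denote the corresponding map (2) by $T_g$. Put $g_{\mathbf x,\mathbf y}(\mathbf q)=e^{i\mathbf x\cdot\mathbf q}g(\mathbf q-\mathbf y)$ and $d\Omega=d^2\mathbf x\,d^2\mathbf y/(2\pi)^2$. Plancherel's theorem gives

$$\int|g_{\mathbf x,\mathbf y}\rangle\langle g_{\mathbf x,\mathbf y}|\,d\Omega=I,\qquad\text{hence}\qquad\int\|Ag_{\mathbf x,\mathbf y}\|^2d\Omega=\|A\|_2^2 .$$

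The identity $|\mathbf q_+-\sqrt2\mathbf y|^2+|\mathbf q_-|^2=|\mathbf q_s-\mathbf y|^2+|\mathbf q_i-\mathbf y|^2$ shows that

$$T_g\,g_{\sqrt2\mathbf x,\sqrt2\mathbf y}=g_{\mathbf x,\mathbf y}\otimes g_{\mathbf x,\mathbf y}.$$

Insert the resolution of the identity on the pump side and rescale the four integration variables by $\sqrt2$:

$$(A\otimes B)T_g=4\int|Ag_{\mathbf x,\mathbf y}\otimes Bg_{\mathbf x,\mathbf y}\rangle\langle g_{\sqrt2\mathbf x,\sqrt2\mathbf y}|\,d\Omega .$$

The integrand has trace norm $\|Ag_{\mathbf x,\mathbf y}\|\,\|Bg_{\mathbf x,\mathbf y}\|$. The triangle and Cauchy–Schwarz inequalities give Eq. (D1) with $C=4$, independently of the width of $g$.

**Step 3: general phase matching.** The map $T$ depends linearly and continuously on $\varphi\in L^2$, so $T=\int T_{g_\nu}\,dw(\nu)$. The triangle inequality and Step 2 give Eq. (D1) with $C=4\int|dw|$. Taking the infimum yields $C=4\sqrt\xi$.

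**Step 4: the uniform crystal.** Here

$$\varphi(\mathbf q)=\frac{1}{\sqrt2\,\pi}\int_{-1}^{1}e^{i\tau|\mathbf q|^2}d\tau .$$

The integrand is entire in $\tau$, so we may move the path to the cycloid

$$\tau(\vartheta)=-1+\frac{\vartheta-\sin\vartheta}{\pi}+i\,\frac{1-\cos\vartheta}{\pi},\qquad0\le\vartheta\le2\pi .$$

At every interior point of this path the integrand is a normalizable Gaussian, and

$$\big\|e^{i\tau|\mathbf q|^2}\big\|=\sqrt{\frac{\pi}{2\,\mathrm{Im}\,\tau}}=\frac{\pi}{2\sin(\vartheta/2)},\qquad|d\tau|=\frac2\pi\sin(\vartheta/2)\,d\vartheta .$$

The product of these two factors is $d\vartheta$. The integral therefore converges in $L^2$, and $\sqrt\xi\le2\pi/(\sqrt2\pi)=\sqrt2$.

For a crystal with finitely many domains, use one rescaled cycloid per domain. A constant phase mismatch $\delta$ adds a factor $e^{i\tau\delta}$, which is bounded on each path. Thus $\xi$ is finite.

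**Step 5: collection within the range of $\Pi$.** Suppose that $A=A\Pi$ and $B=B\Pi$. Using $\Pi=\int|\alpha\rangle\langle\alpha|\,d^2\alpha/\pi$ and Appendix A,

$$(A\otimes B)T=2\kappa\int\big(A|\alpha\rangle\otimes B|\alpha\rangle\big)\langle\sqrt2\alpha|\,\frac{d^2\alpha}{\pi}.$$

The argument of Step 2 gives Eq. (D1) with $C=2\sqrt{\eta_0}$. This completes the proof of Result 3.

Equation (15) also holds if the optics mix signal and idler and one photon is retained in each output. Each crystal then contributes a second term, in which a map $A'$ carries the idler to output $A$ and a map $B'$ carries the signal to output $B$. Passivity gives $\|A\|_2^2+\|A'\|_2^2\le d$, and likewise for $B$. Hence $\|A\|_2\|B\|_2+\|A'\|_2\|B'\|_2\le d$, and the bound on $\|W\|_1$ is unchanged.

### E. Efficiency limit for arbitrary poling

Let $\varphi$ be any normalized function and let $u$ be a signal mode. The operator $(\langle u|\otimes I)T$, which maps the pump to the idler, has the kernel

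$$2\,\overline{u(\sqrt2\mathbf q_+-\mathbf q_i)}\;\varphi(\mathbf q_+-\sqrt2\mathbf q_i).$$

The change of variables from $(\mathbf q_+,\mathbf q_i)$ to the two arguments shown has unit Jacobian. The squared Hilbert–Schmidt norm of this operator is therefore $4\|u\|^2$. Summing over $u=A^\dagger|k\rangle$ gives, for $M=1$,

$$\|W\|_2^2\le\|(A\otimes I)T\|_2^2=4\|A\|_2^2\le4d .$$

Each target satisfies $F_x\eta_x\le\langle\psi_x|WW^\dagger|\psi_x\rangle$. The orthonormal targets assigned to one configuration thus contribute at most $4d$ in total. Summing over the $K$ configurations proves Eq. (17).
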